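\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Bclose}{\overline{\mathcal{B}}}
\newcommand{\hbc}[1]{\overline{#1}^{h}}
\newcommand{\vbc}[1]{\overline{#1}^{v}}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\modulus}{mod}

\title[Short proofs on the horoboundary of the Teichm\"uller metric]
{Short proofs of two theorems on the horoboundary of the Teichm\"uller metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Visual compactification, Gardiner--Masur compactification, Busemann points}
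\subjclass[2010]{30F60, 32G15}

\begin{document}

\begin{abstract}
Azemar proved that the horofunction compactification of a proper, uniquely
geodesic, straight metric space is finer than its visual compactification, and
used this to show that Busemann points are not dense in the horoboundary of the
Teichm\"uller metric. We give short, independent proofs of both theorems. The
first is a closed graph argument. The second comes down to estimating extremal
lengths on a flat torus or pillowcase with a small hole. It treats all surfaces
at once and needs no derivative formulas, Schwarz--Christoffel integrals or
branched covers.
\end{abstract}

\maketitle

\section{Introduction}

A proper metric space $X$ with a basepoint $b$ can be compactified by identifying
each point $x$ with the function
\begin{equation}\label{eq:h}
  h(x)=d(x,\cdot)-d(x,b)
\end{equation}
and taking the closure. The result is Gromov's \emph{horofunction
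compactification} \cite{Gromov}. In it every geodesic ray $\gamma$ has a limit
$B_\gamma$. Such limits, and more generally the limits of almost geodesics, are
called \emph{Busemann points}. When geodesics are unique and extend uniquely one
can also form the \emph{visual compactification}, which adds one endpoint to each
ray issuing from $b$. This note gives simpler proofs of the two principal results
of Azemar's paper \cite{Azemar} on these compactifications.

\subsection{Horoboundary of straight metric spaces}

The first result compares the two constructions.

\begin{theorem}[{\cite[Theorem 1.1]{Azemar}}]\label{th:projection}
Let $b$ be any point of a proper, uniquely geodesic, straight metric space $X$.
Then the horofunction compactification of $X$ is finer than the visual
compactification based at $b$. More precisely, the former maps onto the latter by
a continuous map $\Pi$ with $\Pi(h(x))=x$ for all $x\in X$ and
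$\Pi(B_\gamma)=\gamma$ for all rays $\gamma$ issuing from $b$.
\end{theorem}

Maps of this kind were also constructed by Andreev \cite{Andreev} for spaces of
nonpositive curvature in the sense of Busemann, and by Liu--Shi \cite{LiuShi} for
Teichm\"uller spaces. Our proof keeps the geometric idea of
\cite[Section 3.1]{Azemar}, where, adapting an approach of Walsh \cite{Walsh}, one
finds a ray along which a horofunction decreases at unit speed and extends it
backwards. The simplification is to apply the Lipschitz inequality to the
horofunction itself, and to work with the graph of $\Pi$. Existence, continuity
and surjectivity then follow together, without the approximate triangles or the
diagonal argument of \cite{Azemar}.

\subsection{Horoboundary of the Teichm\"uller metric}

Miyachi \cite{MiyachiNB} found horofunctions of the Teichm\"uller metric which are
not Busemann points, and Liu--Su \cite{LiuSu} asked whether Busemann points are at
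least dense. The second result says that they are not.

\begin{theorem}[{\cite[Theorem 1.8]{Azemar}}]\label{th:notdense}
If $S$ is a closed orientable surface of genus $g$ with $p$ marked points and
$3g+p\ge5$, then the horoboundary of $\T(S)$ contains a point which is not a limit
of Busemann points.
\end{theorem}

The proof in \cite{Azemar} has three stages. First, Theorem~\ref{th:projection} is
used to show that limits of Busemann points in a fiber of $\Pi$ are described by
quadratic polynomials. Next, extremal length is shown not to be $C^2$ along a
segment of multicurves on a sphere with five marked points. This rests on
Miyachi's derivative formula \cite{MiyachiDiff} and on Markovic's asymptotics for
Schwarz--Christoffel maps of $L$-shaped polygons \cite{Markovic}. Finally, the
example is lifted to other surfaces by the branched covers of Gekhtman--Markovic
\cite{GM}. Azemar--Fortier Bourque \cite{AFB} later proved that Busemann points are
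even nowhere dense, building on the same three stages.

We retain Azemar's strategy, which is to play Walsh's formula for Busemann points
\cite{Walsh} against the limits of Dehn multitwists computed by Fortier Bourque
\cite{FB}, but we replace all three stages. The first becomes the observation that
a pointwise limit of quadratic forms in two variables is a quadratic form. The
other two are replaced by the following statement.

\begin{proposition}\label{pr:notquadratic}
For $S$ as in Theorem~\ref{th:notdense} there are $X\in\T(S)$ and curves
$\alpha,\beta,\gamma$ with $i(\alpha,\beta)=i(\alpha,\gamma)=0$ and
$i(\beta,\gamma)>0$ such that the function
\[
  (x,y)\longmapsto \ext_X(x\alpha+y\beta),\qquad x,y\ge0,
\]
is not the restriction of a quadratic form.
\end{proposition}

The proposition also follows from the work in \cite[Section 7]{Azemar} if curves
are replaced by multicurves; the point here is its proof. The mixed coefficient of
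a quadratic form can be read off near either axis. We take a flat torus or
pillowcase and hide the rest of the topology of $S$ in a hole of radius
$\varepsilon$, bounded by $\alpha$. Near one axis the coefficient is then at least
of order $1/\log(1/\varepsilon)$, and near the other it is at most of order
$\sqrt\varepsilon$. This argument does not recover the failure of $C^2$ regularity,
nor the nowhere density proved in \cite{AFB}. Neither is needed for
Theorem~\ref{th:notdense}.

\subsection{Outline of the paper}

Section~\ref{se:metric} fixes the metric terminology and
Section~\ref{se:projection} proves Theorem~\ref{th:projection}.
Section~\ref{se:background} states the facts about Teichm\"uller space that we
quote, all of which predate \cite{Azemar} and are used there as well or are
classical. Section~\ref{se:nondensity} proves Proposition~\ref{pr:notquadratic}
and Theorem~\ref{th:notdense}. The last two sections can be read without
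Section~\ref{se:projection}.

\section{Metric definitions}\label{se:metric}

\subsection{The visual compactification}

A \emph{geodesic} in $X$ is an isometric embedding of an interval, and a
\emph{line} is a geodesic defined on $\R$. The space is \emph{proper} if closed
balls are compact, \emph{uniquely geodesic} if exactly one geodesic segment joins
any two points, and \emph{straight} if each nondegenerate geodesic segment extends
to exactly one line. Suppose that $X$ has these three properties and more than one
point.

Let $D_b$ be the space of lines $\gamma$ with $\gamma(0)=b$, with the topology of
locally uniform convergence. It is compact by the Arzel\`a--Ascoli theorem.
Restriction to $[0,\infty)$ is a continuous bijection, hence a homeomorphism, from
$D_b$ to the space of rays issuing from $b$, and we identify the two spaces. The
map $(\gamma,t)\mapsto\gamma(t)$ induces a proper continuous bijection, hence a
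homeomorphism, from the open cone $(D_b\times[0,\infty))/(D_b\times\{0\})$ to $X$.
The \emph{visual compactification} $\vbc X=X\cup D_b$ is the closed cone
$(D_b\times[0,\infty])/(D_b\times\{0\})$. Thus points $x_n\in X$ converge to
$\gamma\in D_b$ exactly when $x_n=\gamma_n(t_n)$ with $\gamma_n\to\gamma$ and
$t_n\to\infty$.

\subsection{The horofunction compactification}

The functions \eqref{eq:h} are $1$-Lipschitz and vanish at $b$. Their closure
$\hbc X$ under locally uniform convergence is therefore a compact metrizable space
of $1$-Lipschitz functions. The \emph{horoboundary} is $\hbc X\setminus h(X)$. A
path $\sigma\colon[0,\infty)\to X$ is an \emph{almost geodesic} if
\[
  d(\sigma(0),\sigma(s))+d(\sigma(s),\sigma(t))-t\longrightarrow0
  \qquad\text{as } s,t\to\infty \text{ with } s\le t .
\]
In that case $h(\sigma(t))$ converges to a point $B_\sigma$ of the horoboundary
\cite{Rieffel}. These limits are the \emph{Busemann points}.

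\section{Horofunction compactification of straight metric spaces}
\label{se:projection}

\begin{proof}[Proof of Theorem~\ref{th:projection}]
Let $Z$ be the closure of $\{(h(x),x):x\in X\}$ in $\hbc X\times\vbc X$. It is
compact and both of its projections have dense image, so both are onto. We claim
that a point $(\xi,u)\in Z$ is determined by $\xi$. Write it as the limit of
$(h(x_n),x_n)$.

If $u\in X$, then $\xi=h(u)$, and $u$ is the only point where $\xi$ attains its
minimum. If $u=\gamma\in D_b$, then $x_n=\gamma_n(t_n)$ with $\gamma_n\to\gamma$
and $t_n\to\infty$. Since $h(x_n)(\gamma_n(t))=-t$ for all $t\le t_n$, negative
values included, we get
\begin{equation}\label{eq:line}
  \xi(\gamma(t))=-t\qquad\text{for all } t\in\R .
\end{equation}
In particular $\xi$ has no minimum, so the two cases exclude each other. If
$\gamma'\in D_b$ also satisfies \eqref{eq:line}, then
\[
  d(\gamma(-1),\gamma'(1))\ge\xi(\gamma(-1))-\xi(\gamma'(1))=2 .
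\]
Hence $\gamma|_{[-1,0]}$ followed by $\gamma'|_{[0,1]}$ is a geodesic. The line
extending it shares a segment with $\gamma$ and a segment with $\gamma'$, so
$\gamma=\gamma'$ by straightness. This proves the claim.

Thus $Z$ is the graph of a surjection $\Pi\colon\hbc X\to\vbc X$, and a map
between compact Hausdorff spaces with closed graph is continuous. By construction
$\Pi(h(x))=x$. Taking $x=\gamma(t)$ and letting $t\to\infty$ gives
$\Pi(B_\gamma)=\gamma$.
\end{proof}

\section{Background on Teichm\"uller spaces}\label{se:background}

From now on $S$ is as in Theorem~\ref{th:notdense}, and $\T(S)$ is its
Teichm\"uller space with the Teichm\"uller metric and a basepoint $b$.

\subsection{Measured foliations}

A \emph{curve} is an isotopy class of simple closed curves which avoid the marked
points and do not bound a disk with at most one marked point. Weighted curves are
dense in the space $\MF$ of measured foliations, and the intersection number $i$
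extends to a continuous function on $\MF\times\MF$ \cite{FLP}. Distinct disjoint
curves $\alpha,\beta$ and weights $x,y\ge0$ define an element
$x\alpha+y\beta\in\MF$, with
\begin{equation}\label{eq:linear}
  i(x\alpha+y\beta,\cdot)=x\,i(\alpha,\cdot)+y\,i(\beta,\cdot).
\end{equation}
If $\tau_\alpha,\tau_\beta$ are the left Dehn twists about these curves and $w$ is
a positive integer, then for every $F\in\MF$
\begin{equation}\label{eq:twist}
  \lim_{n\to\infty}\tfrac1n(\tau_\alpha^w\tau_\beta)^n(F)
  =w\,i(F,\alpha)\,\alpha+i(F,\beta)\,\beta .
\end{equation}
Indeed, the intersection numbers of any curve $\delta$ with
$(\tau_\alpha^w\tau_\beta)^n(F)$ and with $n$ times the right-hand side differ by
at most $i(F,\delta)$. This is \cite[Proposition 3.4]{primer} when $F$ is a curve,
and it follows by density in general.

\subsection{Extremal length}

For $X\in\T(S)$, the extremal length $\ext_X(F)$ is the area of the quadratic
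differential on $X$ with vertical foliation $F$ \cite{HM,Kerckhoff}. It is
continuous and homogeneous of degree two in $F$, and positive for $F\neq0$. We use
three standard properties.

\begin{enumerate}
\item[(E1)] A $K$-quasiconformal map respecting the markings changes extremal
lengths by a factor of at most $K$ \cite{Kerckhoff}.
\item[(E2)] We have $i(F,G)^2\le\ext_X(F)\ext_X(G)$, and for each $F$ equality
holds for some $G\neq0$ \cite{GardinerMasur,Minsky}.
\item[(E3)] If $A,A'\subset X$ are disjoint annuli without marked points, with
distinct core curves $\alpha,\beta$, then
\[
  \ext_X(x\alpha+y\beta)\le\frac{x^2}{\modulus A}+\frac{y^2}{\modulus A'} .
\]
\end{enumerate}
Property (E3) is the length--area inequality. In the flat metric of the quadratic
differential of any $G\ne0$, the annuli have areas at least
$i(\alpha,G)^2\modulus A$ and $i(\beta,G)^2\modulus A'$, and these add up to at
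most $\ext_X(G)$. Now apply Cauchy--Schwarz and (E2).

\subsection{The Gardiner--Masur compactification}

For $X\in\T(S)$ put $\E_X=e^{-d(b,X)}\ext_X^{1/2}$. By Kerckhoff's formula
\cite{Kerckhoff}, the maximum of $\E_X$ on the compact set $\{\ext_b=1\}$ is $1$.
In particular no locally uniform limit of these functions vanishes identically.

\begin{theorem}[Liu--Su \cite{LiuSu}, Walsh {\cite[Section 6]{Walsh}}]
\label{th:GM}
The map $X\mapsto\E_X$ extends to an embedding $\xi\mapsto\E_\xi$ of the
horofunction compactification of $\T(S)$ into the space of continuous functions on
$\MF$, with the topology of locally uniform convergence.
\end{theorem}

\begin{theorem}[Walsh {\cite[Corollary 1 and Theorem 3]{Walsh}}]\label{th:walsh}
For every Busemann point $\xi$ there are finitely many $G_j\in\MF$ and constants
$c_j>0$ such that $\E_\xi^2=\sum_j c_j\,i(G_j,\cdot)^2$.
\end{theorem}

The horofunctions that we shall test come from Fortier Bourque
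\cite[Corollary 3.4]{FB}. We include his short argument.

\begin{lemma}\label{le:twist}
Given $X\in\T(S)$, distinct disjoint curves $\alpha,\beta$ and a positive integer
$w$, there are a point $\xi_w$ of the horoboundary and $\lambda_w>0$ such that
\[
  \E_{\xi_w}(F)^2=\lambda_w\ext_X\bigl(w\,i(F,\alpha)\,\alpha+i(F,\beta)\,\beta\bigr)
  \qquad\text{for all } F\in\MF .
\]
\end{lemma}

\begin{proof}
Let $\phi=\tau_\alpha^w\tau_\beta$, and let $\xi_w$ be an accumulation point of
$Y_n=\phi^{-n}(X)$ in the horofunction compactification. By \eqref{eq:twist},
$\ext_{Y_n}(F)/n^2=\ext_X(\phi^n(F)/n)$ converges to the extremal length in the
statement. That function of $F$ and $\E_{\xi_w}^2$ are nonzero pointwise limits of
rescalings of the same sequence of functions, so they are proportional. Finally
$\E_{\xi_w}(\alpha)=0$, so $\xi_w\notin\T(S)$.
\end{proof}

\section{Non density of the Busemann points}\label{se:nondensity}

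\subsection{Extremal length is not a quadratic form}

Let $\Lambda\subset\C$ be the lattice of Gaussian integers. If $g\ge1$, let $R$ be
the square torus $\C/\Lambda$ and put $k=1$. If $g=0$, let $R$ be the pillowcase
$(\C/2\Lambda)/(z\sim-z)$, mark its three corners other than $0$, and put $k=2$.
For $r\le1/4$, let $R_r$ be $R$ with the image of the disk $\{|z|<r\}$ removed.

Fix a compact bordered Riemann surface $W$ with one analytically parametrized
boundary circle, which carries the rest of the topology of $S$. So $W$ has genus
$g-1$ and $p$ marked points if $g\ge1$, and is a disk with $p-3$ marked points if
$g=0$. For $n\ge3$, let $X_n$ be the Riemann surface obtained by gluing $W$ to
$R_{2^{-n}}$, whose boundary is parametrized proportionally to $\arg z$. See
Figure~\ref{fi:model}.

Let $\alpha$ be the gluing circle. The hypothesis $3g+p\ge5$ says that $W$ is not
a disk with at most one marked point, so $\alpha$ is a curve. Let $\beta$ and
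$\gamma$ be the images of the lines $\operatorname{Im}z=1/2$ and
$\operatorname{Re}z=1/2$. They have length $k$, are disjoint from $\alpha$, and
satisfy $i(\beta,\gamma)=k$. Moreover, $\alpha$ is isotopic to a boundary
component of a regular neighborhood of $\beta\cup\gamma$.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=4]
  \fill[gray!20] (-.5,.2) rectangle (.5,.5);
  \fill[gray!20] (-.5,-.5) rectangle (.5,-.2);
  \fill[gray!50] (0,0) circle (.2);
  \draw[thick,fill=white] (0,0) circle (.1);
  \draw[thick] (-.5,-.5) rectangle (.5,.5);
  \node at (0,0) {$W$};
  \node[right] at (.2,0) {$A$};
  \node at (0,.35) {$A_\beta$};
  \node at (0,-.35) {$A_\beta$};
  \node[above] at (0,.5) {$\beta$};
  \node[right] at (.5,0) {$\gamma$};
\end{tikzpicture}
\caption{The surface $X_n$ for $g\ge1$, with the annuli $A$ and $A_\beta$ shaded.
Opposite sides are identified, and $W$ is attached along the inner circle
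$\alpha$.}
\label{fi:model}
\end{figure}

There is a homeomorphism $X_3\to X_n$ which is the identity on $W$ and on
$R_{1/4}$, and which on the annulus between them preserves $\arg z$ and is affine
in $\log|z|$. It is $(n-2)$-quasiconformal and preserves the three curves. We
identify $S$ with $X_3$ and use these maps as markings. Then (E1) gives
\begin{equation}\label{eq:slow}
  \ext_{X_n}(\alpha)\ge\frac1n\ext_{X_3}(\alpha).
\end{equation}

The next two lemmas estimate extremal length near the two axes.

\begin{lemma}\label{le:lower}
For every $X\in\T(S)$ there is $\delta\in\{\beta,\gamma\}$ such that
\[
  \ext_X(\alpha+t\delta)\ge(1+t/4)^2\ext_X(\alpha)\qquad\text{for all } t\ge0 .
\]
\end{lemma}

\begin{proof}
The boundary of a thin neighborhood of the graph $\beta\cup\gamma$ runs twice
along each edge, so
\[
  i(\alpha,G)\le2\,i(\beta,G)+2\,i(\gamma,G).
\]
For a curve $G$ this is seen by putting $G$ in minimal position with $\beta$ and
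$\gamma$, away from their intersection, and it extends to all $G\in\MF$ by
density. By (E2) we can choose $G$ with $\ext_X(G)=1$ and
$i(\alpha,G)^2=\ext_X(\alpha)$. Then $i(\delta,G)\ge i(\alpha,G)/4$ for some
$\delta\in\{\beta,\gamma\}$, and (E2) gives
\[
  \ext_X(\alpha+t\delta)\ge\bigl(i(\alpha,G)+t\,i(\delta,G)\bigr)^2
  \ge(1+t/4)^2\ext_X(\alpha). \qedhere
\]
\end{proof}

\begin{lemma}\label{le:upper}
Let $n\ge3$ and $\varepsilon=2^{-n}$. For both $\delta\in\{\beta,\gamma\}$,
\[
  \ext_{X_n}(t\alpha+\delta)\le\ext_{X_n}(\delta)+10t^2+24\varepsilon
  \qquad\text{for all } t\ge0 .
\]
\end{lemma}

\begin{proof}
The image $A$ of $\{\varepsilon<|z|<2\varepsilon\}$ is an annulus with core
$\alpha$ and modulus $k\log2/(2\pi)>1/10$. The images $A_\beta$ and $A_\gamma$ of
the strips $\{2\varepsilon<\operatorname{Im}z<1-2\varepsilon\}$ and
$\{2\varepsilon<\operatorname{Re}z<1-2\varepsilon\}$ are annuli disjoint from $A$,
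with cores $\beta$ and $\gamma$ and modulus $(1-4\varepsilon)/k$. By (E3),
\[
  \ext_{X_n}(t\alpha+\delta)\le10t^2+\frac{k}{1-4\varepsilon}
\]
for both choices of $\delta$. Taking $t=0$ bounds the extremal lengths of $\beta$
and $\gamma$ from above by $k/(1-4\varepsilon)$. Their product is at least
$i(\beta,\gamma)^2=k^2$ by (E2), so each of them is at least $k(1-4\varepsilon)$.
Finally, $k/(1-4\varepsilon)-k(1-4\varepsilon)\le24\varepsilon$, because $k\le2$
and $4\varepsilon\le1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:notquadratic}]
By \eqref{eq:slow} we can fix $n\ge3$ so large that $X=X_n$ and
$\varepsilon=2^{-n}$ satisfy $\ext_X(\alpha)>68\sqrt\varepsilon$. Exchanging the
names of $\beta$ and $\gamma$ if needed, assume that Lemma~\ref{le:lower} holds
with $\delta=\beta$. Suppose that
\[
  \ext_X(x\alpha+y\beta)=ax^2+mxy+cy^2\qquad\text{for all } x,y\ge0,
\]
so that $a=\ext_X(\alpha)$ and $c=\ext_X(\beta)$. Letting $t\to0$ in
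Lemma~\ref{le:lower} gives $m\ge a/2$. Taking $t=\sqrt\varepsilon$ in
Lemma~\ref{le:upper} gives $m\le34\sqrt\varepsilon$. Hence
$a\le68\sqrt\varepsilon$, contrary to the choice of $n$.
\end{proof}

\subsection{Horofunctions outside the closure of the Busemann points}

Write $\Bclose$ for the closure of the set of Busemann points.

\begin{lemma}\label{le:closure}
If $\xi\in\Bclose$ and $\mu,\nu$ are distinct disjoint curves, then
$(x,y)\mapsto\E_\xi(x\mu+y\nu)^2$ agrees with a quadratic form for $x,y\ge0$.
\end{lemma}

\begin{proof}
For a Busemann point this follows from Theorem~\ref{th:walsh} and
\eqref{eq:linear}. The property is preserved by pointwise limits, since the
coefficients of a quadratic form are linear combinations of its values at $(1,0)$,
$(0,1)$ and $(1,1)$. By Theorem~\ref{th:GM} it therefore holds on $\Bclose$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:notdense}]
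Take $X,\alpha,\beta,\gamma$ from Proposition~\ref{pr:notquadratic}, and put
$Q(x,y)=\ext_X(x\alpha+y\beta)$. As $\alpha$ is disjoint and distinct from
$\gamma$, it is essential and nonperipheral in the surface cut along $\gamma$. So
there is a curve $\nu$ disjoint from $\gamma$ with $i(\nu,\alpha)>0$. The points
$\xi_w$ of Lemma~\ref{le:twist} satisfy
\[
  \E_{\xi_w}(x\gamma+y\nu)^2
  =\lambda_w\,Q\bigl(w\,y\,i(\nu,\alpha),\ x\,i(\gamma,\beta)+y\,i(\nu,\beta)\bigr).
\]
The linear substitution on the right is invertible. It takes the quadrant
$x,y\ge0$ onto the cone $C_w$ spanned by $(0,1)$ and
$(w\,i(\nu,\alpha),\,i(\nu,\beta))$. If $\xi_w\in\Bclose$, then by
Lemma~\ref{le:closure} the function $Q$ agrees with a quadratic form on $C_w$.

Suppose this happens for infinitely many $w$. The cones $C_w$ increase with $w$
and have nonempty interior, so the quadratic forms all coincide. The union of the
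cones is dense in the quadrant and $Q$ is continuous, so $Q$ agrees with this form
on the whole quadrant, contradicting Proposition~\ref{pr:notquadratic}. Hence
$\xi_w\notin\Bclose$ for all large $w$.
\end{proof}

\end{document}
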